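# Difference-in-Differences Mediation in the Presence of Selection on Mediator Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-period difference-in-differences (DiD) designs with a time-varying mediator when individuals select into treatment on their own response to that mediator. In their baseline model, Ban, Chen, and Kédagni (2026) identify direct and indirect effects under four restrictions: a linear response, returns independent of selection, overlap of mediator paths, and (for the indirect effect) a stable average return. We keep their mediator equation, drop all four restrictions, and determine when the effects remain identified, under regularity conditions on the mediator. With linear responses, any dependence between the baseline mediator and its change among the treated gives point identification. Under independence, the sharp identified set is an explicit line. With individual-specific polynomial responses of any degree $p$, we give a necessary and sufficient condition on the observed mediator distribution. It holds whenever the joint distribution of the baseline mediator and its change has rank above $p$. We also give an exact criterion for unrestricted responses. All three results use a single pre-treatment period.

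**Keywords:** Difference-in-differences, causal mediation, correlated random coefficients, sharp identification.

## 1. Introduction

People who enroll in a training program may be those who gain most from additional work experience. Counties that obtain a railroad may be those whose land values respond most to market access. In both cases, the treated and control groups differ in how the mediator affects their outcomes. Differencing does not remove this heterogeneity, because the mediator moves between periods.

To study this problem, consider the model

$$
\left\{
\begin{array}{lcl}
Y_{it}&=&\theta_i tD_i+\lambda_i(M_{it})+\eta_t(M_{it})+U_{it}(M_{it}),\\[0.15cm]
M_{it}&=&\alpha_i tD_i+\gamma_i+\delta_t+V_{it},
\end{array}
\right.\qquad t\in\{0,1\}, \tag{1.1}
$$

with outcome $Y_{it}$, mediator $M_{it}$, and binary treatment $D_i$. The outcome fixed effect $\lambda_i(\cdot)$ is a function of the mediator, and it may depend arbitrarily on $(\gamma_i,D_i)$. Ban, Chen, and Kédagni (2026, henceforth BCK) study the case in which $\lambda_i$ is constant in the mediator and the other terms are linear. We ask when the direct and indirect effects on the treated are identified in the larger model.

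The difficulty is that $\theta_i$ is unrestricted. A treated individual therefore supplies only one outcome that is informative about the whole function $\lambda_i$. Comparing individuals with the same mediator path, as BCK do, can then give the wrong sign.

Our approach starts from the fact that, within each group, $\Delta M_i=M_{i1}-M_{i0}$ is free of the fixed effects. With linear responses, this yields a closed-form DiD of instrumental variable (IV) regression lines (Proposition 1) and a complete description of the identified set (Proposition 2).

Our main result, Proposition 3, covers polynomials of any degree. Multiplying the instruments by $e^{\mathrm{i}sM_{it}}$ turns the random coefficient model into a constant coefficient model at each frequency $s$. Letting $s\to0$ gives a necessary and sufficient condition for identification. The argument needs no stayers, that is, no individuals whose mediator is unchanged or nearly so. Proposition 4 treats unrestricted responses.

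Three lines of work are close to ours. The first is mediation in DiD designs. Deng, Wei, and Ouyang (2026) and Huber and Oberhänsli (2026) identify natural effects nonparametrically, and Caetano et al. (2026) identify total effects with treatment-affected covariates. As in BCK, the trend they assume common to both groups includes the effect of moving the mediator. We impose a common trend only at a fixed mediator value. The distinction resembles that between strong and ordinary parallel trends in Callaway, Goodman-Bacon, and Sant'Anna (2024). Wu and Xiao (2026) use additive fixed effects, and Brown, Butts, and Westerlund (2026) use interactive ones. These five frameworks are not nested in ours.

The second is the correlated random coefficient panel model (Chamberlain, 1992; Arellano and Bonhomme, 2012; Graham and Powell, 2012; Botosaru and Powell, 2026). That literature leaves the regressor process unrestricted and uses at least as many outcome periods as correlated coefficients. We restrict the mediator process and use one outcome period for $p+1$ coefficients.

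The third supplies several of our tools. Differences as instruments for levels are due to Arellano and Bover (1995). Heckman and Vytlacil (1998) and Wooldridge (2005) give conditions under which IV and within estimators recover mean slopes, and Proposition 1 combines these ideas. Florens et al. (2008) and Masten and Torgovitsky (2016) treat random polynomials with a first stage that is monotone in a scalar unobservable, which we do not assume. Our use of characteristic functions follows Kotlarski (1967), Schennach (2007), Evdokimov (2010), and Bonhomme and Sauder (2011).

Section 2 describes the framework. Sections 3 and 4 treat linear and nonlinear responses. Section 5 gives extensions, and Section 6 concludes. Proofs are in the Appendix.

## 2. Baseline structural framework

We observe $(D_i,M_{i0},M_{i1},Y_{i0},Y_{i1})$, with $0<\mathbb P(D_i=1)<1$. In (1.1), $\delta_t$ and $\eta_t(\cdot)$ are nonrandom. We absorb $\eta_0$ into $\lambda_i$ and write $\eta\equiv\eta_1$. Let $\mathbb E_d[\cdot]\equiv\mathbb E[\cdot\mid D_i=d]$ and $S_i\equiv(V_{i0},V_{i1},\alpha_i)$. The potential mediators and outcomes are

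$$
M_{it}(d)=\gamma_i+X_{it}(d),\qquad X_{it}(d)\equiv\alpha_itd+\delta_t+V_{it},
$$

$$
Y_{it}(d,m)=\theta_itd+\lambda_i(m)+t\eta(m)+U_{it}(m).
$$

We write $X_{it}\equiv X_{it}(D_i)$. Random functions are jointly measurable, and each term in the outcome equation is integrable when evaluated at a potential mediator.

**Definition 1.** The direct, indirect, and total effects on the treated are

$$
ADTT\equiv\mathbb E_1[\theta_i],\qquad AITT\equiv\mathbb E_1\big[Y_{i1}(0,M_{i1}(1))-Y_{i1}(0,M_{i1}(0))\big],
$$

and $ATT\equiv ADTT+AITT$. The conditional direct effect is $CADTT\equiv\mathbb E_1[\theta_i\mid M_{i0},M_{i1}]$.

In the *degree-$p$ model*, $p\geq 1$, the functions $\lambda_i$ and $\eta$ are polynomials of degree at most $p$. The coefficients of $x\mapsto\lambda_i(\gamma_i+x)$ are integrable, and $(\gamma_i,S_i)$ has $p$ moments.

**Definition 2.** A *structure* consists of time effects and a distribution of the latent variables that satisfy the maintained assumptions. Two structures are *equivalent* if they generate the same distribution of observables. The *design* is the distribution of $(D_i,M_{i0},M_{i1})$. A parameter is *identified* in a design if any two equivalent structures with that design give it the same value.

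## 3. Identification: linear responses

### 3.1 Identifying assumptions

**Assumption 1 (Exogenous mediator shocks).** $S_i\perp\!\!\!\perp(\lambda_i(\cdot),\gamma_i)\mid D_i$.

**Assumption 2 (Parallel trends at a fixed mediator value).** Almost surely, $\mathbb E[U_{it}(m)\mid\gamma_i,D_i,S_i]=0$ for all $m$ and $t$.

**Assumption 3 (Parallel trends for the mediator).** For each $t$, the first $p$ moments of $V_{it}$ are the same in both groups.

Assumption 2 refers to a regular conditional distribution, so $m$ may be replaced by $M_{it}(d)$. None of these assumptions restricts serial dependence.

**Remark 1 (Relation to BCK).** The outcome equation of BCK is $Y_{it}=\theta_itD_i+\beta_{it}M_{it}+\lambda_i+\eta_t+U_{it}$. It is the degree-one model with

$$
\lambda_i(m)=\lambda_i,\qquad \eta_t(m)=\eta_t+\mathbb E[U_{it}+\beta_{it}m],\qquad U_{it}(m)=U_{it}+\beta_{it}m-\mathbb E[U_{it}+\beta_{it}m].
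$$

Their Assumptions 1 and 2 make $(\lambda_i,\gamma_i,D_i)$, $S_i$, and $\{U_{it},\beta_{it}\}_t$ mutually independent. They therefore imply our Assumptions 1–3.

The next two assumptions concern only the observed design.

**Assumption 4 (Variation among controls).** Given $D_i=0$, each of $M_{i0}$ and $M_{i1}$ has more than $p$ support points, and $\Delta M_i$ has more than $p^2$.

**Assumption 5 (Tails).** $\mathbb E[e^{\epsilon|M_{it}|}]<\infty$ for $t=0,1$ and some $\epsilon>0$.

For $p=1$, Assumption 4 says only that three variables are not constant.

### 3.2 Why the mediator path estimand fails

BCK identify $CADTT$ by

$$
\tau^{DiD}(m_0,m_1)\equiv\mathbb E_1[\Delta Y_i\mid M_{i0}=m_0,M_{i1}=m_1]-\mathbb E_0[\Delta Y_i\mid M_{i0}=m_0,M_{i1}=m_1],
$$

where $\Delta Y_i=Y_{i1}-Y_{i0}$. Differencing (1.1) gives the following.

**Claim 1.** *Under Assumption 2 and overlap of mediator paths,*

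$$
\tau^{DiD}(M_{i0},M_{i1})=CADTT+\mathbb E_1[\Delta\lambda_i\mid M_{i0},M_{i1}]-\mathbb E_0[\Delta\lambda_i\mid M_{i0},M_{i1}],
$$

*where $\Delta\lambda_i\equiv\lambda_i(M_{i1})-\lambda_i(M_{i0})$.*

**Example 1.** Let $\gamma_i,V_{i0},V_{i1}$ be independent standard normal variables, independent of $D_i$. Set $\alpha_i=1$, $\theta_i=-1$, $\lambda_i(m)=2D_im$, and all other terms to zero. Overlap and unconditional parallel trends hold, and returns are constant over time. The true effects are $(ADTT,AITT)=(-1,2)$. The estimands of BCK equal $(1,0)$.

### 3.3 Identification of direct and indirect effects

Write $\lambda_i(m)=a_i+b_im$ and $\eta(m)=h_0+h_1m$. Let $\alpha^{DiD}\equiv\mathbb E_1[\Delta M_i]-\mathbb E_0[\Delta M_i]$. For each untreated cell $(d,t)\in\{(1,0),(0,0),(0,1)\}$, define the IV line

$$
\ell_{dt}(m)\equiv\mathbb E_d[Y_{it}]+B_{dt}\big(m-\mathbb E_d[M_{it}]\big),\qquad
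B_{dt}\equiv\frac{\operatorname{Cov}(Y_{it},\Delta M_i\mid D_i=d)}{\operatorname{Cov}(M_{it},\Delta M_i\mid D_i=d)}.
$$

**Proposition 1 (DiD of IV lines).** *Consider the degree-one model under Assumptions 1–3. Suppose the observables have finite variances and the three denominators are nonzero. Then*

$$
ADTT=\mathbb E_1[Y_{i1}]-(\ell_{10}+\ell_{01}-\ell_{00})\big(\mathbb E_1[M_{i1}]\big),\qquad
AITT=(B_{10}+B_{01}-B_{00})\,\alpha^{DiD}.
$$

*Proof.* See Appendix A.1.

Both estimands are smooth functions of first and second moments. With random sampling and finite fourth moments, their sample analogues are $\sqrt n$-asymptotically normal by the delta method. The assumptions of BCK imply $B_{10}=B_{00}$, which can be tested with a single pre-treatment period.

Nonzero covariances are more than identification requires. The next result covers every design that satisfies Assumptions 4 and 5.

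**Proposition 2 (Sharp identified set).** *Consider the degree-one model under Assumptions 1–5. Then $\eta$ is identified, and the following hold.*

1. *If $M_{i0}$ and $\Delta M_i$ are dependent given $D_i=1$, then $CADTT$, $ADTT$, and $AITT$ are identified.*
2. *If they are independent given $D_i=1$, the sharp identified set for $(ADTT,AITT)$ is*
$$
\Big\{\big(\mathbb E_1[\Delta Y_i-\eta(M_{i1})]-b\,\mathbb E_1[\Delta M_i],\ \ (b+h_1)\alpha^{DiD}\big):b\in\mathbb R\Big\}.\tag{3.1}
$$
3. *If $\mathbb E_1[b_i]=\mathbb E_0[b_i]$ is also maintained, then $ADTT$ and $AITT$ are identified in both cases. For this part, finite variances of the mediators can replace Assumption 5.*

*Proof.* See Appendix A.5.

Part 2 applies, for instance, when the mediator of the treated follows a random walk. Part 3 covers the model of BCK. It shows that their overlap and stability assumptions are not needed for the average effects once control mediators vary. Within that model, this is essentially the linear imputation idea of Caetano et al. (2022). Parts 1 and 2 allow selection on returns.

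## 4. Identification: nonlinear responses

### 4.1 Polynomial responses

Let $\pi(m)\equiv(1,m,\ldots,m^p)'$, where a prime denotes transposition without conjugation. Unless stated otherwise, $w$ ranges over bounded measurable complex functions.

**Lemma 1.** *Consider the degree-$p$ model under Assumption 1. For each $d$, there is a continuous function $\kappa_d$ from $\{s\in\mathbb R:\mathbb E_d[e^{\mathrm is\gamma_i}]\neq0\}$ to $\mathbb C^{p+1}$ such that*

$$
\mathbb E_d\Big[w(\Delta M_i)e^{\mathrm isM}\big\{\lambda_i(M)-\kappa_d(s)'\pi(M)\big\}\Big]=0
$$

*for every $w$ and every $M\in\{M_{i0},M_{i1},M_{i1}(0)\}$.*

*Proof.* See Appendix A.2.

The same coefficient $\kappa_d(s)$ thus applies to factual and counterfactual mediators. Write $\eta(m)=h'\pi(m)$ and $e(d)\equiv\mathbb E_1[\pi(M_{i1}(d))]$. At $s=0$, the lemma and Assumption 2 give

$$
\mathbb E_1[Y_{i1}(0,M_{i1}(d))]=(\kappa_1(0)+h)'e(d).\tag{4.1}
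$$

The vector $e(1)$ is observed. The design also determines $e(0)$. Indeed, cumulants $k_j$ add over independent summands, so Assumptions 1 and 3 imply

$$
k_j(M_{i1}(0)\mid D_i=1)=k_j(M_{i0}\mid D_i=1)+k_j(M_{i1}\mid D_i=0)-k_j(M_{i0}\mid D_i=0)
$$

for $j\le p$. This is the moment version of an identity of Bonhomme and Sauder (2011).

It remains to learn $h$ and $\kappa_1(0)$. Define the observable subspaces

$$
L_{dt}(s)\equiv\big\{\mathbb E_d[w(\Delta M_i)e^{\mathrm isM_{it}}\pi(M_{it})]:w\big\}\subseteq\mathbb C^{p+1}.
$$

Let $L$ be the set of limits of sequences $x_n\in L_{10}(s_n)$ with $0\ne s_n\to0$. This set can be strictly larger than $L_{10}(0)$, which is all that ordinary IV moments use.

Let $r_{dt}$ be the dimension of the space of functions $s\mapsto\mathbb E_d[w(\Delta M_i)e^{\mathrm isM_{it}}]$. We call it the *rank* of $(M_{it},\Delta M_i)$ in group $d$. For discrete variables, it is the rank of the table of joint probabilities. It equals one exactly under independence.

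**Proposition 3 (Identification at every degree).** *Consider the degree-$p$ model under Assumptions 1–5. Then $\eta$ is identified, and $L$ is a subspace of dimension $\min\{r_{10},p+1\}$.*

1. *If $r_{10}>p$, then $CADTT$, $ADTT$, $AITT$, and $ATT$ are identified.*
2. *At any rank, $ADTT$ is identified if $e(1)\in L$, $ATT$ is identified if $e(0)\in L$, and $AITT$ is identified if $e(1)-e(0)\in L$.*
3. *Suppose some structure with the given design has an everywhere positive density for $\gamma_i$ among the treated. Then each condition in part 2 is also necessary. When it fails, there are equivalent structures whose values of the parameter differ by any prescribed amount.*

*Proof.* See Appendix A.4.

If $V_{i0}\perp\!\!\!\perp(V_{i1},\alpha_i)$ among the treated, then $r_{10}$ is the number of support points of $V_{i0}$ in that group (Appendix A.7). With a continuous $V_{i0}$, the rank condition then holds for every $p$.

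**Example 2 (Both thresholds are optimal).** Let $P$ be a monic polynomial of degree $p$ with real roots $x_1,\ldots,x_p$. Choose the roots generically, so that the differences $x_j-x_k$, $j\neq k$, are distinct and the derivatives $P'(x_j)$ are distinct. For small $\epsilon>0$, the roots of $P-\epsilon$ are $x_j+\epsilon/P'(x_j)+O(\epsilon^2)$. Let $V_{i0}$ and $V_{i1}$ be independent and uniform on the roots of $P$ and of $P-\epsilon$, respectively. Let $\gamma_i$ be normal and $\delta_t=0$.

Among controls, $\Delta M_i$ takes exactly $p^2$ values. Add $cP(m-\gamma_i)$ to $\lambda_i(m)$ for controls, subtract $c\epsilon$ from $\eta$, and add $c\epsilon$ to $\theta_i$. The data are unchanged and $ADTT$ moves by $c\epsilon$, whatever the mediator distribution of the treated. Hence $p^2$ cannot be lowered in Assumption 4.

Next, among the treated, let $\alpha_i=x^*-V_{i1}$ with $P(x^*)\ne0$. Then $r_{10}=p$. Add $cP(m-\gamma_i)$ to their $\lambda_i(m)$ and subtract $cP(x^*)$ from $\theta_i$. The data are again unchanged, whatever the mediator distribution of the controls. Hence rank $p$ does not suffice.

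### 4.2 Unrestricted responses

We now drop the polynomial form. The following assumption replaces Assumptions 3 and 4.

**Assumption 6 (Nonparametric regularity).**

1. $V_{it}\perp\!\!\!\perp D_i$ for each $t$, and $\gamma_i$ has an everywhere positive density in each group.
2. Among controls, $(X_{i0},X_{i1})$ has a bounded continuous density that is positive somewhere on the diagonal.
3. $\mathbb E_1|\lambda_i(\gamma_i+x)|\le K(1+|x|)$ for some $K$ and all $x$. The functions $\mathbb E_0|\lambda_i(m)|$ and $|\eta(m)|$ are locally integrable in $m$.

Part 2 supplies near-stayers in the control group. They identify the time effect, as in Graham and Powell (2012).

A design can be split into fixed effects and shocks in more than one way. A *decomposition* $Q$ is a choice of $(\delta_0,\delta_1)$ and a distribution of $(D_i,\gamma_i,S_i)$ that generates the design. It must satisfy $S_i\perp\!\!\!\perp\gamma_i\mid D_i$, parts 1 and 2 of Assumption 6, and any further restriction maintained on the shocks. For real bounded $w$, define the signed measure

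$$
(T_Qw)(A)\equiv\mathbb E_1\big[w(\Delta M_i)\mathbf 1\{X_{i0}\in A\}\big].
$$

Let $\nu_Q$ be the distribution of $X_{i1}(1)$ among the treated if the target is $ADTT$, that of $X_{i1}(0)$ if it is $ATT$, and their difference if it is $AITT$. Put $\|\mu\|\equiv\int(1+|x|)\,d|\mu|$.

**Proposition 4 (Exact nonparametric criterion).** *Under Assumptions 1, 2, 5, and 6, the target is identified if and only if, for every pair of decompositions $Q$ and $\tilde Q$,*

$$
\inf_w\Big\{\|T_Qw-\nu_Q\|+\|T_{\tilde Q}w-\nu_{\tilde Q}\|\Big\}=0.\tag{4.2}
$$

*Proof.* See Appendix A.6.

The proof uses a duality familiar from nonparametric IV models (Severini and Tripathi, 2006). Pairs of decompositions appear because the regressor $X_{i0}$ is latent. The criterion simplifies in two leading cases.

**Corollary 1.** *Maintain the assumptions of Proposition 4.*

1. *Suppose that, among the treated, weighting by a real function $w(\Delta M_i)$ turns the distribution of $M_{i0}$ into that of $M_{i1}(d)$. The weight may be unbounded, provided $\mathbb E_1[|w(\Delta M_i)|(1+|M_{i0}|)]<\infty$. Then*
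$$
\mathbb E_1[Y_{i1}(0,M_{i1}(d))]=\mathbb E_1\big[w(\Delta M_i)\,\mathbb E_1[Y_{i0}\mid\Delta M_i]\big]+\mathbb E_1[\eta(M_{i1}(d))],
$$
*and the right side is identified. Such weights exist for both values of $d$ if, among the treated, $S_i$ is normal, $\operatorname{Var}(V_{i1})\geq\operatorname{Var}(V_{i0})$, and $\Delta M_i$ is correlated with both $M_{i0}$ and $M_{i1}$.*
2. *Suppose $V_{i0}\perp\!\!\!\perp(V_{i1},\alpha_i)\mid D_i=1$ is maintained. Then the target is identified if and only if $\nu_Q$ is absolutely continuous with respect to the distribution of $X_{i0}$. This condition does not depend on $Q$.*

*Proof.* See Appendix A.7.

One might expect infinite rank to suffice for unrestricted responses. It does not.

**Example 3.** Let $\gamma_i\sim\mathcal N(0,1)$ and $\delta_t=0$. Let $V_{i0},V_{i1}$ be independent with density $6x(1-x)$ on $[0,1]$, and let $\alpha_i=2+2V_{i0}-V_{i1}$. Among the treated, $M_{i0}\mid\Delta M_i=z$ is $\mathcal N(z-2,1)$ for $z\in[2,3]$. This family has infinite rank and is even complete. Yet adding $c\,\mathbf 1\{m-\gamma_i>1\}$ to $\lambda_i(m)$ and subtracting $c$ from $\theta_i$ leaves the data unchanged.

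## 5. Extensions

### 5.1 Lagged outcomes

Suppose $\dot Y_{it}\equiv Y_{it}-\rho Y_{i,t-1}$ follows the degree-one model for $t\in\{-1,0,1\}$, with treatment only at $t=1$. Let $Y_{i,-2}$ be observed, and include $V_{i,-1}$ in $S_i$. For any series $R$, compute the IV lines with outcome $R_{it}$ and instrument $M_{i0}-M_{i,-1}$, assuming finite variances and nonzero denominators. Define the placebo line

$$
\Lambda(R)\equiv(\ell_{1,0}-\ell_{1,-1})-(\ell_{0,0}-\ell_{0,-1}).
$$

For $R=\dot Y$, equation (A.1) below shows that both differences equal $\eta_0-\eta_{-1}$, so $\Lambda(\dot Y)=0$. Since $\Lambda$ is linear, $\Lambda(Y)=\rho\,\Lambda(Y^{\mathrm{lag}})$, where $Y^{\mathrm{lag}}_{it}=Y_{i,t-1}$. Thus $\rho$ is identified whenever $\Lambda(Y^{\mathrm{lag}})$ is not the zero line, and Proposition 1 then applies to $\dot Y$. This carries the autoregressive correction of BCK over to selection on returns.

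### 5.2 Multivariate mediators

Proposition 1 and its proof hold for a vector of mediators. The slope becomes

$$
B_{dt}=\operatorname{Cov}(\Delta M_i,M_{it}\mid D_i=d)^{-1}\operatorname{Cov}(\Delta M_i,Y_{it}\mid D_i=d),
$$

provided the three matrices are invertible, and products with $B_{dt}$ become inner products.

## 6. Summary and discussion

When the mediator has an additive fixed effect, its change is an instrument within each group. Direct and indirect effects can then be identified even though individuals select on nonlinear responses to the mediator. The price is a relevance condition, whose exact form is given in Propositions 2–4.

The results have three limitations. First, additivity of the mediator equation matters. If the whole mediator path could be placed in the fixed effect, adding $c(m-M_{i0})$ to $\lambda_i(m)$ and subtracting $c\Delta M_i$ from $\theta_i$ for the treated would always be admissible. We therefore generalize the baseline model of BCK, and not their extension with an unrestricted mediator equation. Second, like BCK, we exclude transitory shocks that move both the mediator and the untreated outcome. Third, criterion (4.2) is not in closed form in general, and we provide an estimator only for Proposition 1. Convergence rates when identification comes through the limit $s\to0$ remain open.

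## References

Arellano, M., and S. Bonhomme (2012). Identifying distributional characteristics in random coefficients panel data models. *Review of Economic Studies* 79.

Arellano, M., and O. Bover (1995). Another look at the instrumental variable estimation of error-components models. *Journal of Econometrics* 68.

Ban, K., Z. Chen, and D. Kédagni (2026). Difference-in-differences models in the presence of time-varying mediators and lagged outcomes. arXiv:2608.18375.

Bonhomme, S., and U. Sauder (2011). Recovering distributions in difference-in-differences models. *Review of Economics and Statistics* 93.

Botosaru, I., and J. Powell (2026). Correlated random coefficient distributions in linear panel models. arXiv:2605.21367.

Brown, N., K. Butts, and J. Westerlund (2026). Direct and indirect treatment effects with time-varying covariates.

Caetano, C., B. Callaway, S. Payne, and H. Sant'Anna (2022). Difference in differences with time-varying covariates. arXiv:2202.02903.

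Caetano, C., B. Callaway, S. Payne, and H. Sant'Anna (2026). Difference-in-differences with "bad controls". arXiv:2608.03881.

Callaway, B., A. Goodman-Bacon, and P. Sant'Anna (2024). Difference-in-differences with a continuous treatment. NBER working paper.

Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. *Econometrica* 60.

Deng, Y., H. Wei, and Z. Ouyang (2026). Difference-in-differences with a mediator. arXiv:2604.24049.

Evdokimov, K. (2010). Identification and estimation of a nonparametric panel data model with unobserved heterogeneity. Working paper.

Florens, J.-P., J. Heckman, C. Meghir, and E. Vytlacil (2008). Identification of treatment effects using control functions in models with continuous, endogenous treatment and heterogeneous effects. *Econometrica* 76.

Graham, B., and J. Powell (2012). Identification and estimation of average partial effects in "irregular" correlated random coefficient panel data models. *Econometrica* 80.

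Heckman, J., and E. Vytlacil (1998). Instrumental variables methods for the correlated random coefficient model. *Journal of Human Resources* 33.

Huber, M., and S. Oberhänsli (2026). Difference-in-differences for mediation analysis using double machine learning. arXiv:2602.23877.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific Journal of Mathematics* 20.

Masten, M., and A. Torgovitsky (2016). Identification of instrumental variable correlated random coefficients models. *Review of Economics and Statistics* 98.

Schennach, S. (2007). Instrumental variable estimation of nonlinear errors-in-variables models. *Econometrica* 75.

Severini, T., and G. Tripathi (2006). Some identification issues in nonparametric linear models with endogenous regressors. *Econometric Theory* 22.

Wooldridge, J. (2005). Fixed-effects and related estimators for correlated random-coefficient and treatment-effect panel data models. *Review of Economics and Statistics* 87.

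Wu, P., and Z. Xiao (2026). Causal mediation analysis for panel data with double/debiased machine learning. arXiv:2610.21339.

## Appendix A. Proofs of main results

We drop the index $i$ and write $Z=\Delta M$, which is a function of $S$ within each group. Tildes mark a second structure.

Under Assumptions 1 and 5, the identity $\mathbb E_d[e^{\pm\epsilon M_t}]=\mathbb E_d[e^{\pm\epsilon\gamma}]\,\mathbb E_d[e^{\pm\epsilon X_t}]$ shows that $\gamma$ and $X_t$ have exponential moments. Their characteristic functions are then analytic in a strip around $\mathbb R$ and have isolated zeros. They can therefore be cancelled from identities between continuous functions.

We also use the classical fact that the Wronskian $W$ of linearly independent analytic functions is not identically zero.

### A.1 Proof of Proposition 1

Define $\ell^*_{dt}(m)\equiv\mathbb E_d[a+b\gamma]+\mathbb E_d[b](m-\mathbb E_d[\gamma])+\eta_t(m)$. Let $M=\gamma+X$ be a period-$t$ potential mediator. By Assumptions 1 and 2, both $Y_t(0,M)$ and $\ell^*_{dt}(M)$ have mean

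$$
\mathbb E_d[a+b\gamma]+\mathbb E_d[b]X+\eta_t(\mathbb E_d[\gamma]+X)
$$

given $S$ and $D=d$. Hence

$$
\mathbb E_d[Y_t(0,M)-\ell^*_{dt}(M)\mid S]=0.\tag{A.1}
$$

In each untreated cell, the residual $Y_t-\ell^*_{dt}(M_t)$ is thus orthogonal to $1$ and $Z$, so $\ell^*_{dt}=\ell_{dt}$. By construction, $\ell^*_{11}=\ell^*_{10}+\ell^*_{01}-\ell^*_{00}$. Now apply (A.1) in cell $(1,1)$ to $M_1(1)$ and $M_1(0)$. Both formulas follow, because Assumption 3 gives $\mathbb E_1[\alpha]=\alpha^{DiD}$. ∎

### A.2 Proof of Lemma 1

Write $\lambda(\gamma+x)=C'\pi(x)$. Let $\Gamma_d(s)$ be the lower triangular matrix with entries $\binom jl\mathbb E_d[\gamma^{j-l}e^{\mathrm is\gamma}]$, $0\le l\le j\le p$. For $M=\gamma+X$, Assumption 1 makes $(C,\gamma)$ independent of $(X,Z)$ in group $d$. Therefore

$$
\mathbb E_d[w(Z)e^{\mathrm isM}\pi(M)]=\Gamma_d(s)\,\mathbb E_d[w(Z)e^{\mathrm isX}\pi(X)],\tag{A.2}
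$$

$$
\mathbb E_d[w(Z)e^{\mathrm isM}\lambda(M)]=\mathbb E_d[Ce^{\mathrm is\gamma}]'\,\mathbb E_d[w(Z)e^{\mathrm isX}\pi(X)].\tag{A.3}
$$

Every diagonal entry of $\Gamma_d(s)$ equals $\mathbb E_d[e^{\mathrm is\gamma}]$. Where this is nonzero, set $\kappa_d(s)'=\mathbb E_d[Ce^{\mathrm is\gamma}]'\,\Gamma_d(s)^{-1}$. Continuity follows from dominated convergence. ∎

### A.3 Auxiliary lemmas

**Lemma 2.** *Under Assumption 5, the following hold.*

1. *$\dim L_{dt}(s)=\min\{r_{dt},p+1\}$ outside a closed discrete set of $s$.*
2. *$L$ is a subspace of dimension $\min\{r_{10},p+1\}$. If $e\notin L$, there is an analytic vector function $\zeta$ near zero such that $\zeta(s)'x=0$ for all $x\in L_{10}(s)$, and $\zeta(0)'e=1$.*
3. *In group $d$, the variable $Z$ has at most $r_{d0}r_{d1}$ support points.*

*Proof.* Fix $d$, and let $\mathcal F_t$ be the space of analytic functions $s\mapsto\mathbb E_d[w(Z)e^{\mathrm isM_t}]$.

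(1) The space $L_{dt}(s)$ is the image of $\mathcal F_t$ under the map $f\mapsto\big((-\mathrm i)^jf^{(j)}(s)\big)_{j=0}^p$. Its dimension is therefore at most $q=\min\{r_{dt},p+1\}$. Take $q$ independent elements of $\mathcal F_t$, and let $A(s)$ be the $(p+1)\times q$ matrix of their images. Its top $q\times q$ minor is a nonzero constant times their Wronskian, which has isolated zeros.

(2) Take $(d,t)=(1,0)$. Convergent power series in $s$ form a principal ideal domain whose nonzero ideals are generated by powers of $s$. The Smith normal form gives

$$
A(s)=J_1(s)\begin{pmatrix}\operatorname{diag}(s^{n_1},\ldots,s^{n_q})\\0\end{pmatrix}J_2(s),
$$

with $J_1,J_2$ analytic and invertible near zero. For small $s\ne0$, the first $q$ columns of $J_1(s)$ span $L_{10}(s)$. Hence $L$ is the span of the first $q$ columns of $J_1(0)$.

The last $p+1-q$ rows of $J_1(s)^{-1}$ annihilate $L_{10}(s)$ for small $s\neq0$. They do so at $s=0$ as well, by continuity for each fixed $w$. If $e\notin L$, one of these rows does not annihilate $e$ at $s=0$. Rescaling it gives $\zeta$.

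(3) Write $r_t=r_{dt}$ and assume both ranks are finite. Choose points $s_j$ and a basis $f_1,\ldots,f_{r_0}$ of $\mathcal F_0$ such that $f=\sum_jf(s_j)f_j$ for all $f\in\mathcal F_0$. Let $\varphi_z$ be the characteristic function of $M_0$ given $Z=z$ in group $d$. Since $w$ is arbitrary, $\varphi_z$ satisfies the same identity for almost every $z$, first at rational $s$ and then everywhere by continuity. Thus $\varphi_z\in\mathcal F_0$. The same argument for $M_1=M_0+Z$ gives $e^{\mathrm isz}\varphi_z\in\mathcal F_1$.

Let $g_1,\ldots,g_{r_1}$ be a basis of $\mathcal F_1$. Fix $s^*$ at which both bases have nonzero Wronskians. Near $s^*$,

$$
\mathcal Af\equiv W(g_1,\ldots,g_{r_1},f)/W(g_1,\ldots,g_{r_1})
$$

is a monic differential operator of order $r_1$ that annihilates $\mathcal F_1$. The function $\mathcal A_zf\equiv e^{-\mathrm isz}\mathcal A(e^{\mathrm isz}f)$ is a polynomial in $z$ with leading term $(\mathrm iz)^{r_1}f$. Consequently,

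$$
z\mapsto W(\mathcal A_zf_1,\ldots,\mathcal A_zf_{r_0})(s^*)
$$

is a polynomial with leading term $(\mathrm iz)^{r_0r_1}W(f_1,\ldots,f_{r_0})(s^*)$. It has at most $r_0r_1$ roots.

For almost every $z$, we have $\mathcal A_z\varphi_z=0$ with $0\ne\varphi_z\in\mathcal F_0$. The functions $\mathcal A_zf_j$ are then linearly dependent, so $z$ is a root. ∎

The next lemma builds equivalent structures for the necessity proofs.

**Lemma 3.** *Take two specifications of $(D,\gamma,S,\lambda)$ that satisfy Assumption 1, generate the same design, and have $\lambda=0$ for controls. Suppose they give the same function $\mu=\mathbb E_1[\lambda(M_0)\mid M_0,M_1]$. Then they extend to equivalent structures that satisfy Assumption 2, with $\eta=0$, $U_1=0$, and $Y_1=0$.*

*Proof.* Construct both on one probability space, sharing $(D,M_0,M_1)$ and conditionally independent given it. In the first, set

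$$
U_0(m)\equiv D\{\tilde\lambda(M_0)-\mu\},\qquad\theta=-\lambda(M_1).
$$

Define the second symmetrically. Both generate $Y_1=0$ and $Y_0=D\{\lambda(M_0)+\tilde\lambda(M_0)-\mu\}$. By conditional independence,

$$
\mathbb E_1[\tilde\lambda(M_0)\mid\gamma,S]=\mathbb E_1[\tilde\lambda(M_0)\mid M_0,M_1]=\mu.
$$

This gives Assumption 2 in the first structure, and the second is symmetric. ∎

In these structures, $ADTT=-\mathbb E_1[\lambda(M_1(1))]$ and $ATT=-\mathbb E_1[\lambda(M_1(0))]$.

### A.4 Proof of Proposition 3

The statement about $L$ is Lemma 2(2). Take two equivalent structures. In each untreated cell, Lemma 1 and Assumption 2 give

$$
\mathbb E_d[w(Z)e^{\mathrm isM_t}Y_t]=(\kappa_d(s)+th)'\,\mathbb E_d[w(Z)e^{\mathrm isM_t}\pi(M_t)].
$$

Both expectations are observed. Wherever $\kappa_d$ and $\tilde\kappa_d$ are defined, it follows that

$$
\big(\kappa_d(s)-\tilde\kappa_d(s)+t(h-\tilde h)\big)'x=0\quad\text{for all }x\in L_{dt}(s).\tag{A.4}
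$$

*The time effect.* Assumption 4 and Lemma 2(3) imply $r_{00}r_{01}>p^2$, so $r_{0t}>p$ for some $t$. For this $t$, we have $L_{0t}(s)=\mathbb C^{p+1}$ for small $s\neq0$. By (A.4) and continuity,

$$
\kappa_0(s)-\tilde\kappa_0(s)=-t(h-\tilde h)\quad\text{near zero}.
$$

Substitute this into (A.4) for the other period and take $w=1$. We obtain $(h-\tilde h)'\mathbb E_0[e^{\mathrm isM_{1-t}}\pi(M_{1-t})]=0$ near zero. Its derivatives of orders $0,\ldots,p$ at zero give

$$
\mathbb E_0[\pi(M_{1-t})\pi(M_{1-t})']\,(h-\tilde h)=0.
$$

The matrix is nonsingular because $M_{1-t}$ has more than $p$ support points. Hence $h=\tilde h$, and also $\kappa_0(0)=\tilde\kappa_0(0)$.

*Part 2.* Passing to the limit in (A.4) for cell $(1,0)$ shows that $\kappa_1(0)-\tilde\kappa_1(0)$ annihilates $L$. The three claims follow from (4.1).

*Part 1.* Here $L=\mathbb C^{p+1}$, so the average effects are identified. Moreover, (A.4) and Lemma 2(1) give $\kappa_1(s)=\tilde\kappa_1(s)$ outside a discrete set. By Lemma 1, $\mathbb E_1[w(Z)e^{\mathrm isM_1}\lambda(M_1)]$ is the same in both structures for those $s$, and by continuity for all $s$. Uniqueness of Fourier transforms then identifies $\mathbb E_1[\lambda(M_1)\mid M_1,Z]$. This identifies

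$$
CADTT=\mathbb E_1[Y_1-\eta(M_1)-\lambda(M_1)\mid M_0,M_1].
$$

*Part 3.* Let $e\notin L$ be the vector attached to the target, and take $\zeta$ from Lemma 2(2). Use the distribution of $(D,\gamma,S)$ under which $\gamma$ has a positive density $f$ among the treated. Let $\chi$ be smooth, with $\chi(0)=1$ and compact support in the domain of $\zeta$. The function $\chi(s)\Gamma_1(s)'\zeta(s)$ is smooth and compactly supported. It therefore equals $\int G(u)e^{\mathrm isu}du$ for an integrable complex vector function $G$. Put

$$
\lambda^*(m)\equiv G(\gamma)'\pi(m-\gamma)/f(\gamma).
$$

The coefficient vector $G(\gamma)/f(\gamma)$ is integrable among the treated. By (A.2) and (A.3),

$$
\mathbb E_1[w(Z)e^{\mathrm isM}\lambda^*(M)]=\chi(s)\,\zeta(s)'\,\mathbb E_1[w(Z)e^{\mathrm isM}\pi(M)].
$$

For $M=M_0$, the right side vanishes for all $w$ and $s$, so $\mathbb E_1[\lambda^*(M_0)\mid M_0,M_1]=0$. For $M=M_1(d)$, $w=1$, and $s=0$, it equals $\zeta(0)'e(d)$.

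Apply Lemma 3 to $\lambda=0$ and $\tilde\lambda=cD\operatorname{Re}\lambda^*$. Since $\zeta(0)'e=1$, the two values of the target differ by $|c|$. ∎

### A.5 Proof of Proposition 2

Dependence means $r_{10}\ge2$, so part 1 and the identification of $\eta$ follow from Proposition 3. In every structure, $b$ is independent of $(Z,\alpha)$ among the treated. Hence

$$
ADTT=\mathbb E_1[\Delta Y-\eta(M_1)]-\mathbb E_1[b]\,\mathbb E_1[Z],\qquad AITT=(\mathbb E_1[b]+h_1)\alpha^{DiD}.\tag{A.5}
$$

The identified set is thus contained in (3.1).

For part 2, suppose $M_0\perp\!\!\!\perp Z$ among the treated. Cancelling the characteristic function of $\gamma$ gives $V_0\perp\!\!\!\perp Z$. With Assumption 1, this gives $Z\perp\!\!\!\perp(\lambda,\gamma,V_0)$ in that group.

Fix $c\in\mathbb R$ and leave the controls unchanged. For the treated, set

$$
\tilde V_t=\mathbb E_1[V_t],\qquad\tilde\gamma=M_0-\delta_0-\tilde V_0,\qquad\tilde\alpha=Z-(\delta_1-\delta_0)-(\tilde V_1-\tilde V_0),
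$$

$$
\tilde\lambda(m)=\lambda(m)+c(m-M_0),\qquad\tilde\theta=\theta-cZ,\qquad\tilde U_t(m)\equiv U_t(M_t).
$$

The observables are unchanged. Assumption 1 holds because $\tilde S$ is a function of $Z$, while $(\tilde\lambda,\tilde\gamma)$ is a function of $(\lambda,\gamma,V_0)$. Assumption 2 holds by iterated expectations, and Assumption 3 holds by construction. The mean slope among the treated is now $\mathbb E_1[b]+c$, so every point of (3.1) is attained.

For part 3, note that among controls

$$
\operatorname{Cov}(M_1,Z)-\operatorname{Cov}(M_0,Z)=\operatorname{Var}(Z)>0.
$$

Some $M_t$ is therefore correlated with $Z$, and hence with a bounded function of $Z$. Then $L_{0t}(s)=\mathbb C^2$ at $s=0$ and, by continuity, near zero. The time effect step in A.4 now applies using only second moments. It identifies $h$ and $\kappa_0(0)$, whose second coordinate is $\mathbb E_0[b]$. Substituting into (A.5) completes the proof. ∎

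### A.6 Proof of Proposition 4

*The time effect.* Let $f_X$ be the density of $(X_0,X_1)$ among controls, and let $g$ be bounded and measurable with compact support. By Fubini's theorem and Assumption 6,

$$
G_t(x)\equiv\mathbb E_0\big[g(\gamma+x)\{\lambda(\gamma+x)+t\eta(\gamma+x)\}\big]
$$

is Lebesgue integrable. As $\epsilon\to0$, dominated convergence gives

$$
\frac1{2\epsilon}\mathbb E_0\big[g(M_t)Y_t\mathbf 1\{|Z|\le\epsilon\}\big]\to\int G_t(x)f_X(x,x)\,dx.
$$

The difference between the limits for $t=1$ and $t=0$ is $\int g(m)\eta(m)\omega(m)\,dm$, where $\omega(m)\equiv\mathbb E_0[f_X(m-\gamma,m-\gamma)]>0$. Replacing $Y_t$ by $1$ identifies $\int g\omega$. Hence $\eta$ is identified almost everywhere.

Let $\varphi_{dt}$ be the characteristic function of $M_t(0)$ in group $d$. Assumptions 1 and 6 give $\varphi_{11}\varphi_{00}=\varphi_{10}\varphi_{01}$, which identifies the distribution of $M_1(0)$ among the treated. Both potential mediators have densities, so $\mathbb E_1[\eta(M_1(d))]$ is identified.

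The target is therefore identified exactly when $\int H\,d\nu_Q$ is, where $H(x)\equiv\mathbb E_1[\lambda(\gamma+x)]$.

*Sufficiency.* Assumptions 1 and 2 give $\mathbb E_1[w(Z)Y_0]=\int H\,d(T_Qw)$, and $|H(x)|\le K(1+|x|)$. Given two equivalent structures, choose $w_n$ along which the expression in (4.2) tends to zero. Then

$$
\int H\,d\nu_Q=\lim_n\mathbb E_1[w_n(Z)Y_0]=\int\tilde H\,d\nu_{\tilde Q}.
$$

*Necessity.* Suppose (4.2) fails for $(Q,\tilde Q)$. The measures $T_Qw$ and $\nu_Q$ are dominated by the sum of $|\nu_Q|$ and the distribution of $X_0$. They thus lie in a weighted $L^1$ space, and the same holds for $\tilde Q$. The Hahn–Banach theorem in the product of these spaces gives functions $H,\tilde H$, bounded by a multiple of $1+|x|$, such that

$$
\int H\,d(T_Qw)=\int\tilde H\,d(T_{\tilde Q}w)\ \text{ for all }w,\qquad\int H\,d\nu_Q\ne\int\tilde H\,d\nu_{\tilde Q}.
$$

Let $f$ be the density of $\gamma$ among the treated under $Q$. Set

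$$
\lambda(m)=D\,\mathbf 1\{0\le m\le1\}\,H(m-\gamma)/f(\gamma),
$$

and define $\tilde\lambda$ likewise under $\tilde Q$. Then $\mathbb E_1[\lambda(\gamma+x)]=H(x)$ and $\mathbb E_1|\lambda(\gamma+x)|=|H(x)|$, so Assumption 6 holds. Integrating out $\gamma$ gives, for bounded $g$,

$$
\mathbb E_1[g(M_0)w(Z)\lambda(M_0)]=\int_0^1g(m)\,dm\int H\,d(T_Qw).
$$

The right side is the same in both specifications, so they share $\mathbb E_1[\lambda(M_0)\mid M_0,M_1]$. Lemma 3 yields equivalent structures with different values of the target. ∎

### A.7 Proof of Corollary 1

(1) Fix any decomposition. Since $\gamma$ is integrable and independent of $Z$ among the treated, $\mathbb E_1[|w(Z)|(1+|X_0|)]<\infty$. Cancel the characteristic function of $\gamma$ from

$$
\mathbb E_1[w(Z)e^{\mathrm isM_0}]=\mathbb E_1[e^{\mathrm isM_1(d)}].
$$

This shows that the weighted distribution of $X_0$ is that of $X_1(d)$. Hence

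$$
\mathbb E_1\big[w(Z)\,\mathbb E_1[Y_0\mid Z]\big]=\mathbb E_1[w(Z)H(X_0)]=\mathbb E_1[\lambda(M_1(d))].
$$

The term in $\eta$ was identified in A.6.

In the normal case, write $X_0=c_0+c_1Z+\xi$, where $\xi$ is normal (possibly degenerate) and independent of $Z$. The two nonzero correlations mean $c_1\notin\{0,-1\}$. Taking $w$ to be a ratio of normal densities gives $X_0$ any normal distribution with variance above $\operatorname{Var}(\xi)$. Both $X_1(1)=c_0+(1+c_1)Z+\xi$ and $X_1(0)$ have such distributions.

(2) Among the treated, $\gamma$, $X_0$, and $X_1$ are now mutually independent. Let $\Phi(s,u)$ be the characteristic function of $(M_0,M_1)$ in that group. As in Kotlarski (1967),

$$
\partial_s\partial_u\log\Phi(s,u)=(\log\varphi_\gamma)''(s+u)
$$

near zero, where $\varphi_\gamma(s)=\mathbb E_1[e^{\mathrm is\gamma}]$. By analyticity, this determines the distribution of $\gamma$ up to a translation. The distributions of $(X_0,X_1)$ and $X_1(0)$ are then determined up to the opposite translation. So (4.2) says that $\nu_Q$ lies in the closure of the range of $T_Q$ for a single $Q$.

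This closure consists of all signed measures of finite norm that are dominated by the distribution of $X_0$. To see this, suppose $H$ has at most linear growth and annihilates the range. Taking the real and imaginary parts of $e^{\mathrm isZ}$ as weights gives

$$
\mathbb E_1[H(X_0)e^{-\mathrm isX_0}]\,\mathbb E_1[e^{\mathrm isX_1}]=0\quad\text{for all }s.
$$

Thus $H(X_0)=0$ almost surely, and the Hahn–Banach theorem gives the claim.

This last argument does not use Assumption 6. After cancelling $\varphi_\gamma$, the rank $r_{10}$ is the dimension of the range of $T_Q$. It therefore equals the number of support points of $V_0$ among the treated, as stated in Section 4.1. ∎
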